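# A Simple Method for Light Kinetic Spanners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n$ points move in $\mathbb R^d$ along polynomial trajectories of constant degree. This paper gives a kinetic data structure (KDS) for a $(1+\varepsilon)$-spanner whose weight is always within a constant factor of the weight of the *Euclidean minimum spanning tree* (EMST). Abam and de Berg left open whether such a spanner can be maintained efficiently.

The spanner also has constant maximum degree. The KDS is deterministic, processes $O(n^2)$ events, and handles each in polylogarithmic worst-case time. Every point appears in $O(1)$ certificates. No bound depends on the spread of the points, and $\Omega(n^2)$ changes are unavoidable in the worst case.

The same method maintains a $(1+\varepsilon)$-approximate EMST with $O(n^2)$ events, each handled in polylogarithmic amortized time. The KDS of Basch, Guibas, and Zhang for this problem processes $O(n^3)$ events.

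## 1 Introduction

A *kinetic data structure*, in the sense of Basch, Guibas, and Hershberger [6], keeps a geometric attribute of moving objects up to date while doing work only at discrete moments. The attribute studied here is a sparse network that approximates all distances.

Let $P$ be a set of $n$ points in $\mathbb R^d$, where $d\ge2$. Each coordinate of each point is a polynomial in time of degree at most $s$, and no two points ever coincide. We fix $\varepsilon\in(0,1]$. Hidden constants depend only on $d$, $s$, and $\varepsilon$. Logarithms are to base 2.

In a graph $H$ on $P$, an edge $pq$ has its Euclidean length $|pq|$. We write $\operatorname{dist}_H$ for shortest-path distance and $w(H)$ for total edge length. The graph is a *$t$-spanner* if $\operatorname{dist}_H(p,q)\le t|pq|$ for all $p,q\in P$. Its *lightness* is $w(H)/w(\mathrm{EMST})$. A *$(1+\varepsilon)$-EMST* is a spanning tree of lightness at most $1+\varepsilon$.

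Stationary points have $(1+\varepsilon)$-spanners of constant degree and constant lightness [18]. We show that both bounds can be maintained under motion.

### 1.1 Our Approach

Our construction shares its outline with the method of Rahmati, Abam, King, Whitesides, and Zarei [19]: maintain a sparse supergraph defined by a fixed family of cones, and extract the desired graph from it. Their *Semi-Yao graph* joins each point, in each cone, to the point of smallest projection on the axis of the cone. Since this rule compares only projections, the graph changes near-quadratically often.

We use two variants of the rule to obtain a constant-degree spanner $G$ that is certified by $O(1)$ sorted lists. Cone graphs can be heavy, however. If the points form two short parallel rows that face each other from far away, every point can have a Semi-Yao edge to the other row.

Extracting a light subgraph seems to require comparing the lengths of unrelated edges. The EMST structure of [19] keeps its edges sorted by length, and its bound for this step is near-cubic. We instead round the points to a grid that moves with their centroid and scales with the square root of their moment of inertia. The grid is fine enough that the edges it cannot resolve have total length $O(w(\mathrm{EMST}))$. Yet the points cross its hyperplanes only $O(n^2)$ times. We keep the unresolved edges and filter the others by a local rule that sees only rounded positions.

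### 1.2 KDS Framework

A KDS stores *certificates*, simple conditions that together imply that its output is correct. Their failure times are kept in a priority queue, and each failure is an *event*. There are four customary criteria [6].

1. *Responsiveness:* an event takes polylogarithmic time.
2. *Compactness:* the number of certificates is near-linear.
3. *Locality:* each point is in polylogarithmically many certificates, so that its trajectory can be changed cheaply.
4. *Efficiency:* for fixed trajectories, the worst-case number of events is within a polylogarithmic factor of the worst-case number of necessary changes.

We work on a real RAM that finds the roots of constant-degree polynomials in constant time. Simultaneous events are processed one at a time.

### 1.3 Other Related Work

*Kinetic Spanners.* Gao, Guibas, and Nguyen [13] maintain a spanner of degree $O(\log\Phi)$ with $O(n^2\log\Phi)$ events. Here the *spread* $\Phi$ is the ratio of the largest to the smallest distance. Abam, de Berg, and Gudmundsson [2] removed the dependence on $\Phi$ in the plane, without bounding the degree.

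The closest earlier work is by Abam and de Berg [1]. They obtain degree $O(\log^d n)$ in $\mathbb R^d$ with $O(n^2)$ events, each handled in $O(\log^{d+1}n)$ time. None of these structures guarantees constant lightness, and [1] leaves this as an open problem.

*Light Spanners.* Das and Narasimhan [10], and later Gudmundsson, Levcopoulos, and Narasimhan [15], prune a bounded-degree spanner using distances estimated in cluster graphs. Our filter follows this scheme.

For point insertions and deletions, Eppstein and Khodabandeh [11] maintain light spanners with few edge changes. Bhore, Conroy, and Filtser [8] obtain update time polylogarithmic in $\Phi$. The idea of repairing a relaxed greedy spanner locally, scale by scale, belongs to this line of work.

*Kinetic Approximate EMST.* Basch, Guibas, and Zhang [7] maintain a $(1+\varepsilon)$-EMST with $O(n^3)$ events. Meulemans, Speckmann, Verbeek, and Wulms [17] bound the number of events through the displacement of the points, under assumptions on their spacing. Our grid is also related to Arora's rounding of stationary points [4], and to the use of the low dimension of the space of trajectories by Agarwal, Har-Peled, and Varadarajan [3].

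### 1.4 Main Contributions and Results

*Kinetic Light Spanner.* We maintain a $(1+\varepsilon)$-spanner of degree $O(1)$ and lightness $O(1)$ by a KDS that meets all four criteria (Theorem 5). To our knowledge, neither constant bound was previously available with near-quadratically many events. Compared with [1], we pay a larger power of $\log n$ in time and space.

*Kinetic Approximate EMST.* We reduce the number of events from $O(n^3)$ to $O(n^2)$, with amortized time bounds (Theorem 6).

| | problem | degree | lightness | events |
|---|---|---|---|---|
| Gao et al. [13] | spanner | $O(\log\Phi)$ | – | $O(n^2\log\Phi)$ |
| Abam et al. [2] | spanner, $d=2$ | $O(n)$ | – | near-quadratic |
| Abam and de Berg [1] | spanner | $O(\log^d n)$ | – | $O(n^2)$ |
| **This paper** | spanner | $O(1)$ | $O(1)$ | $O(n^2)$ |
| Basch et al. [7] | $(1+\varepsilon)$-EMST | – | $1+\varepsilon$ | $O(n^3)$ |
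| **This paper** | $(1+\varepsilon)$-EMST | $O(1)$ | $1+\varepsilon$ | $O(n^2)$ |

*Table 1. Earlier and new bounds. A dash means that no constant bound is claimed.*

### 1.5 Organization

Section 2 collects the tools. Section 3 constructs the supergraph and makes it kinetic. Section 4 does the same for the light spanner, and then treats the approximate EMST. Section 5 lists open problems.

## 2 Preliminaries

Set $\delta=\varepsilon/2000$. Choose $\theta\in(0,\pi/4)$ so small that $\lambda=\cos\theta-\sin\theta$ satisfies $\lambda^{-2}\le1+\delta$.

By compactness of the sphere, there are $z=O(1)$ closed simplicial cones of angular diameter at most $\theta$ whose interiors cover $\mathbb R^d\setminus\{0\}$. Each cone $C$ is given by $d$ linear inequalities $f_{C,j}\ge0$. We fix a unit vector $b_C\in C$ as its *axis*. The following estimate is standard [18].

**Lemma 1.** *If $x,y\in C\setminus\{0\}$ and $\langle y,b_C\rangle\le\langle x,b_C\rangle$, then $|x-y|\le|x|-\lambda|y|$.*

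*Proof.* We have $|y|\cos\theta\le\langle y,b_C\rangle\le|x|$. Let $y'$ be the point of the segment $[0,x]$ at distance $|y|\cos\theta$ from $0$. Then $|x-y'|=|x|-|y|\cos\theta$. The angle between $y$ and $y'$ is at most $\theta$, so the law of cosines gives $|y-y'|\le|y|\sin\theta$. □

A metric space has *doubling dimension* at most $k$ if every ball can be covered by $2^k$ balls of half its radius. We use two published results.

**Theorem 1** [14, 9]. *For $0<\eta<1$, every finite metric space of doubling dimension at most $k$ has a $(1+\eta)$-spanner whose weight is at most $c(\eta,k)$ times that of its minimum spanning tree.*

**Theorem 2** [16]. *A minimum spanning forest of an initially edgeless graph on $n$ vertices can be maintained deterministically in $O(\log^4n)$ amortized time per edge insertion or deletion.*

## 3 Bounded-Degree Spanner

We first construct a relaxed Semi-Yao graph $G_0$. The construction follows Abam and de Berg [1], and we include it because we need its out-degree. We then replace the edges entering each point by a sink tree of Arya et al. [5]. Both steps use only sorted orders.

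### 3.1 Method for Computing the Supergraph

Keep $P$ sorted by each form $f_{C,j}$, by projection on each axis $b_C$, and by each coordinate. Ties are ordered arbitrarily. Write $p\prec_C q$ if $p$ precedes $q$ in the lists of $f_{C,1},\dots,f_{C,d}$. This implies $q-p\in C$. Since the interiors of the cones cover all directions, any $p\ne q$ satisfy $p\prec_C q$ for some $C$.

Fix $C$, and number the positions in its $d$ lists from $0$. Let $\beta=(I_1,\dots,I_d)$ be a tuple of dyadic subintervals of $[0,2^{\lceil\log n\rceil})$, each of length at least 2. Let $A_\beta$ consist of the points whose position in list $j$ lies in the lower half of $I_j$ for every $j$. Define $B_\beta$ in the same way with upper halves.

Then $p\prec_C q$ if and only if $(p,q)\in A_\beta\times B_\beta$ for some $\beta$. Each point belongs to $O(\log^dn)$ of these sets.

Order $B_\beta$ as in the axis list of $C$, and order $A_\beta$ in reverse. Label each such set $X$ bijectively by $1,\dots,|X|$, so that its $i$-th point has a label $\ell$ with $\lfloor\log\ell\rfloor=\lfloor\log i\rfloor$. The *partner* of a point labeled $\ell$ in one of $A_\beta,B_\beta$ is the point labeled $\max(1,\lfloor\ell/2\rfloor)$ in the other, if that point exists.

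For each cone, a point $p$ selects at most two partners:

- among its partners from tuples with $p\in A_\beta$, the first in the axis list;
- among its partners from tuples with $p\in B_\beta$, the last in the axis list.

The graph $G_0$ has an edge directed from $p$ to each selected partner. Paths may use edges in either direction.

**Lemma 2.** *$G_0$ is a $\lambda^{-1}$-spanner with out-degree at most $2z$ and in-degree $O(\log^dn)$.*

*Proof.* For each set containing it, a point is the partner of at most three points. This gives the in-degree bound. The out-degree bound is immediate.

For the stretch, we use induction on $|pq|$. Choose $C$ and $\beta$ such that $p$ is the $i$-th point of $A_\beta$ and $q$ is the $j$-th point of $B_\beta$. Suppose $i\le j$. If $i=1$, the partner of $p$ is the first point of $B_\beta$. Otherwise the required label is less than $2^{\lfloor\log i\rfloor}\le j$, so the partner exists and precedes $q$.

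In both cases $p$ selects a point $r$ with $r-p\in C$ that is no later than $q$ in the axis list. Lemma 1 gives $|rq|\le|pq|-\lambda|pr|$. By induction,
$$\operatorname{dist}_{G_0}(p,q)\le|pr|+|rq|/\lambda\le|pq|/\lambda .$$
The case $j<i$ is symmetric, using the edge selected by $q$. □

For a point $v$ and a set $X\not\ni v$, define a tree $T(v,X)$ as follows. Assign each $x\in X$ to the first cone $C$ with $v\prec_C x$. For each nonempty class $X_C$, join $v$ to the point $r\in X_C$ that is first in the axis list, and recursively build $T(r,X_C\setminus\{r\})$.

Let $G$ be the union of the trees $T(v,\mathrm{In}(v))$ over $v\in P$, where $\mathrm{In}(v)$ is the set of in-neighbors of $v$ in $G_0$.

**Lemma 3.** *$G$ is a $(1+\delta)$-spanner of degree $O(1)$.*

*Proof.* By Lemma 1 and induction on $|X|$, the path from $v$ to $x$ in $T(v,X)$ has length at most $|vr|+|rx|/\lambda\le|vx|/\lambda$. Hence $G$ has stretch at most $\lambda^{-2}\le1+\delta$. A point has degree at most $z$ in its own tree, and at most $z+1$ in each of at most $2z$ other trees. □

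### 3.2 Kinetic Supergraph

We certify the order of each two consecutive points in each list. The failure of such a certificate is a *swap event*.

**Theorem 3.** *$G$ can be maintained in $O(n\log^dn)$ space with $O(1)$ certificates per point and $O(n^2)$ events. An event takes $O(\log^{3d+1}n)$ time and changes $O(\log^{2d+1}n)$ edges.*

*Proof.* Two points swap at most $s$ times in each list, which bounds the number of events.

Store each nonempty set $A_\beta$ or $B_\beta$ in balanced trees, searchable by position and by label. Call the positions in $[2^k,2^{k+1})$ a *tier*. When a set gains or loses a point, at most one point enters each tier and at most one leaves it. An entering point takes the label of the leaving point. If the last tier grows, its new point takes the new largest label. If it shrinks, the holder of the largest label, if still in the tier, takes the freed label. Thus $O(\log n)$ labels change, each in $O(\log n)$ time.

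At a swap, we remove the two points from all their sets and reinsert them according to the new order. This changes $O(\log^{d+1}n)$ partner relations. We repeat the selection at every point whose partners changed or include a swapped point. This takes $O(\log^{2d+2}n)$ time and changes $O(\log^{d+1}n)$ edges of $G_0$.

Finally, we rebuild the trees whose vertex sets changed, and the $O(1)$ trees that contain a swapped point. Each has $O(\log^dn)$ vertices and can be built in quadratic time. □

## 4 Light Spanner and Approximate EMST

We first extract a light subgraph of $G$ at a fixed moment, using only the grid cells of the points. We then choose a moving grid and derive the two kinetic structures.

### 4.1 New Method for Computing a Light Spanner

Stretch and lightness are invariant under translation and scaling. Put $N=3n\sqrt{dn}$. Call a choice of origin and unit length *admissible* if $P\subset[-N,N]^d$ and the longest side of the bounding box of $P$ is at least $n$. This subsection uses admissible coordinates, so $w(\mathrm{EMST})\ge n$.

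*Cells.* Let $\gamma$ be the largest power of two with $\gamma\sqrt d\le\delta$. Put $L=\lceil\log(4N\sqrt d)\rceil$ and $h=\lceil\log(L+1)\rceil$. For $0\le i\le L$ we use two grids anchored at the origin:

- the *$i$-cells* have side $\gamma\max(1,2^{i-h})$;
- the *$i$-blocks* have side $\gamma2^i$, and hence diameter at most $\delta2^i$.

Each point $p$ is assigned to one closed $0$-cell containing it. Since the grids are nested, this determines its $i$-block and its $i$-cell $p^i$. We identify a cell with its center.

Let $\rho_i$ be the diameter of an $i$-cell, and put $\eta_i=\rho_i/2^i$. The $\rho_i$ are nondecreasing, and $\eta_i\le\delta\max(2^{-i},2^{-h})$. Therefore
$$\rho_i\le\delta2^i,\qquad \sum_{i=0}^L\eta_i\le3\delta,\qquad \bigl||p^iq^i|-|pq|\bigr|\le\rho_i. \tag{1}$$

*Levels.* The *rounded length* of an edge $e=pq$ of $G$ is $\|e\|=|p^0q^0|$. Its *level* is the least $i\ge0$ with $\|e\|\le2^i$, and is at most $L$. An edge of level $i\ge1$ satisfies
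$$2^i/3\le|e|\le2^i+\delta. \tag{2}$$
For $i\ge1$, group the edges of level $i$ into *buckets* according to the unordered pair of $i$-blocks of their endpoints. The first edge of a bucket, in a fixed order of all pairs of points, is its *candidate*.

*The filter.* For $i=0,\dots,L$, we decide which edges of level $i$ to keep and then build an auxiliary weighted graph $\Gamma_i$. The vertices of $\Gamma_i$ are the occupied $i$-cells, and we call its edges *links*. Let $D_i$ be its shortest-path distance, possibly infinite. We abbreviate $D_i(p^i,q^i)$ to $D_i(p,q)$.

All edges of level $0$ are kept. An edge $e=pq$ of level $i\ge1$ is kept if and only if it is a candidate and
$$D_{i-1}(p,q)>(1+\varepsilon/2)\|e\|. \tag{3}$$

The links of $\Gamma_i$ are of three types.

- **(a)** Each kept edge $pq$ of level $i$ gives a link $p^iq^i$ of weight $|p^iq^i|+4\rho_i$.
- **(b)** If $i=0$, any two vertices $x,y$ with $|xy|\le1/2$ are linked with weight $|xy|+4\rho_0$.
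- **(c)** If $i\ge1$, any two vertices $x,y$ of $\Gamma_{i-1}$ with $D_{i-1}(x,y)\le2^i$ give a link of weight $D_{i-1}(x,y)+4\rho_i$ between the $i$-cells containing them.

We discard loops and retain only the lightest of parallel links. Let $H_i$ be the graph of kept edges of level at most $i$, and let $H=H_L$.

The center of an $i$-cell is within $\rho_i/2$ of the center of every cell inside it. Induction on $i$ therefore gives the following.

**Observation 1.** *Every link $xy$ of $\Gamma_i$ has weight at least $|xy|$ and at most $2^{i+1}$.*

The next two lemmas compare $D_i$ with distances in $H$.

**Lemma 4.** *Suppose that $\operatorname{dist}_H(p,q)\le2|pq|$ whenever $|pq|\le\rho_i$. Then, for all $p,q\in P$,*
$$\operatorname{dist}_H(p,q)\le(1+\delta)D_i(p,q)+2\rho_i .$$

*Proof.* We use induction on $i$. It suffices to show that the two cells of every link of weight $\omega$ hold points $a,b$ with
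$$\operatorname{dist}_H(a,b)\le(1+\delta)\omega-2\rho_i .$$
Indeed, a path of $k$ links then needs only $k+1$ further connections inside cells, each of length at most $2\rho_i$.

For type (a), the kept edge has length at most $\omega-3\rho_i$.

For type (b), any points $a,b$ of the two cells satisfy $|ab|\le\omega-3\rho_0$ and $|ab|\le1/2+\delta$. Their shortest path in $G$ has length at most $(1+\delta)|ab|\le1-\delta$. All its edges have level $0$, so it lies in $H$.

For type (c), take points $a,b$ of the cells $x,y$. The induction hypothesis gives $\operatorname{dist}_H(a,b)\le(1+\delta)(\omega-4\rho_i)+2\rho_{i-1}$, which suffices. □

**Lemma 5.** *For all $p,q\in P$,*
$$D_i(p,q)\le(1+250\delta)\operatorname{dist}_{H_i}(p,q)+12\delta2^i .$$

*Proof.* To *cut a path at $T$*, repeatedly remove its longest prefix of weight at most $T$, or its first edge alone if that edge is heavier than $T$. Two consecutive pieces together weigh more than $T$. So a path of weight $W$ yields at most $1+2W/T$ pieces.

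We define $\kappa_i\ge1$ and $a_i$ so that $D_i(p,q)\le\kappa_iW+a_i$ whenever $H_i$ has a path of length $W$ from $p$ to $q$.

For $i=0$, cut the path at $1/4$. The ends of a piece of length $\ell$ lie in one cell, or in two cells joined by a link of type (a) or (b) of weight at most $\ell+5\rho_0$. We may therefore take $\kappa_0=1+40\rho_0$ and $a_0=5\rho_0$.

For $i\ge1$, the path has $m\le3W/2^i$ edges of level $i$, by (2). Each such edge $e$ gives a link of weight at most $|e|+5\rho_i$. Removing them leaves $m+1$ possibly trivial paths in $H_{i-1}$.

If one of these paths has length $W'$, its ends are joined in $\Gamma_{i-1}$ by a path of weight $V\le\kappa_{i-1}W'+a_{i-1}$. Cut the latter path at $2^i$. By Observation 1, every piece has weight at most $2^i$. Links of type (c) thus join the ends in $\Gamma_i$ with total weight at most $(1+8\eta_i)V+4\rho_i$. Summing over all parts, we may take
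$$a_i=(1+8\eta_i)a_{i-1}+4\rho_i,\qquad \kappa_i=(1+8\eta_i)\kappa_{i-1}+3(a_i+5\rho_i)/2^i .$$

By (1), $\prod_j(1+8\eta_j)\le e^{24\delta}\le1+25\delta$. Hence
$$a_i\le6\sum_{j\le i}\rho_j\le12\delta2^i,\qquad \sum_i a_i/2^i\le12\sum_j\eta_j\le36\delta .$$
It follows that $\kappa_i\le(1+25\delta)(1+40\delta+108\delta+45\delta)\le1+250\delta$. □

**Lemma 6.** *$H$ is a $(1+\varepsilon)$-spanner.*

*Proof.* Suppose not, and let $x,y\in P$ be a closest pair violating the bound. Consider an edge $pq$ of level $i\ge1$ on a shortest path from $x$ to $y$ in $G$. By (2),
$$\delta2^i\le3\delta|pq|<|xy| .$$
So all pairs at distance at most $\delta2^i$ have stretch at most 2 in $H$. In particular, Lemma 4 applies to $D_{i-1}$.

Let $p'q'$ be the candidate of the bucket of $pq$, named so that $|pp'|,|qq'|\le\delta2^i$. Both $|p'q'|$ and $\|p'q'\|$ are at most $(1+8\delta)|pq|$. Either $p'q'$ is kept or it fails (3). In both cases,
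$$\operatorname{dist}_H(p',q')\le(1+\delta)(1+\varepsilon/2)(1+8\delta)|pq|+3\delta|pq| .$$
The connections from $p$ to $p'$ and from $q'$ to $q$ add at most $12\delta|pq|$. Hence
$$\operatorname{dist}_H(p,q)\le(1+\varepsilon/2+30\delta)|pq| .$$

Edges of level $0$ satisfy this bound as well. Summing along the path gives $\operatorname{dist}_H(x,y)\le(1+\delta)(1+\varepsilon/2+30\delta)|xy|\le(1+\varepsilon)|xy|$, a contradiction. □

To bound the weight, we show that the kept edges are unavoidable in spanners of suitable doubling metrics. This kind of comparison is due to Filtser and Solomon [12].

**Lemma 7.** $w(H)=O(w(\mathrm{EMST}))$.

*Proof.* There are $O(n)$ edges of level $0$, each of length at most $1+\delta$. Their total length is $O(n)=O(w(\mathrm{EMST}))$.

Let $e=pq$ be a kept edge of level $i\ge1$. We first show that
$$\operatorname{dist}_{H_{i-1}}(p,q)>(1+\varepsilon/4)|e| . \tag{4}$$
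Otherwise Lemma 5 and (2) give $D_{i-1}(p,q)\le(1+\varepsilon/4+331\delta)|e|$. But (3) gives $D_{i-1}(p,q)>(1+\varepsilon/2-3\delta)|e|$. These bounds are incompatible, since $\varepsilon/4=500\delta$.

Say that two kept edges of positive levels $i$ and $j\in\{i,i+1\}$ *conflict* if an endpoint of one is within $2^{i+1}$ of an endpoint of the other. The edges conflicting with a given edge come from $O(1)$ buckets, and each bucket has at most one kept edge. So the kept edges of positive level can be partitioned into $O(1)$ classes without conflicts.

Fix a class $F$. Let $K$ be the complete graph on $P$ in which $xy$ has weight $|xy|$ if $xy\in F$, and weight $10|xy|$ otherwise.

We claim that each $e=pq\in F$ is the only simple path from $p$ to $q$ in $K$ of weight at most $(1+\varepsilon/4)|e|$. Suppose $\pi$ is another such path, and let $i$ be the level of $e$.

- An edge of $F$ on $\pi$ has length at most $5|e|/4$ and lies within that distance of $p$. Its level is therefore at most $i+1$. It does not conflict with $e$, so it belongs to $H_{i-1}$.
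- Any other edge $xy$ of $\pi$ has $|xy|\le|e|/8$. By Lemma 6, $H$ joins $x$ to $y$ by a path of length at most $2|xy|\le|e|/4$. This path lies in $H_{i-1}$ and is shorter than the weight of $xy$ in $K$.

Thus $\pi$ yields a walk in $H_{i-1}$ that contradicts (4). This proves the claim.

The shortest-path metric $\mu$ of $K$ satisfies $|xy|\le\mu(x,y)\le10|xy|$. So it has doubling dimension $O(d)$, and its minimum spanning tree weighs at most $10\,w(\mathrm{EMST})$. By Theorem 1, it has a $(1+\varepsilon/4)$-spanner of weight $O(w(\mathrm{EMST}))$.

Replace each edge of that spanner by a shortest path in $K$. The union of these paths is no heavier, and by the claim it contains $F$. Summing over the classes proves the lemma. □

Since $H\subseteq G$, Lemmas 3, 6, and 7 give the main result of this subsection.

**Theorem 4.** *In admissible coordinates, $H$ is a $(1+\varepsilon)$-spanner of degree $O(1)$ and lightness $O(1)$.*

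### 4.2 Kinetic Grid

A *frame* consists of an origin $o(t)$ and a unit length $u(t)$. In frame coordinates, a point $p$ is at $(p(t)-o(t))/u(t)$. We choose
$$o(t)=\frac1n\sum_{p\in P}p(t),\qquad R(t)^2=\sum_{p\in P}|p(t)-o(t)|^2,\qquad u(t)=\frac{R(t)}{2n\sqrt{dn}} .$$
The function $u^2$ is a positive polynomial of degree at most $2s$. The frame can be computed in constant time from the polynomials $\sum_p p(t)$ and $\sum_p|p(t)|^2$.

Each point has $2d$ certificates stating that it lies in its $0$-cell. When one fails, we assign the point to the adjacent cell. This is a *crossing event*.

**Lemma 8.** *In this frame, at all times, every coordinate has absolute value at most $2n\sqrt{dn}$ and the longest side of the bounding box is at least $2n$. There are $O(n^2)$ crossing events.*

*Proof.* The first bound follows from $|p-o|\le R$. If the longest side has length $\sigma$ in the original coordinates, then $R^2\le dn\sigma^2$. So $\sigma/u\ge2n$.

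Concatenate the vectors $(p(t)-o(t))/R(t)$ into a unit vector $y(t)\in\mathbb R^{dn}$. The vector $R(t)y(t)$ is a polynomial in $t$ of degree at most $s$. Hence $y(t)$ stays in a fixed subspace $V$ of dimension at most $s+1$.

Let $m_j$ be the length of the projection of the $j$-th standard basis vector onto $V$. Then $|y_j(t)|\le m_j$ for all $t$, and $\sum_jm_j^2=\dim V$. By the Cauchy–Schwarz inequality,
$$\sum_j m_j\le\sqrt{dn(s+1)} .$$

The $j$-th frame coordinate is $2n\sqrt{dn}\,y_j(t)$. Its range contains at most $1+4n\sqrt{dn}\,m_j/\gamma$ multiples of $\gamma$. A constant coordinate causes no events. A nonconstant coordinate takes any given value at most $2s$ times, because squaring gives a nontrivial polynomial equation of degree at most $2s$. The number of events is therefore at most
$$2s\left(dn+\frac{4dn^2\sqrt{s+1}}{\gamma}\right)=O(n^2).\qquad\square$$

### 4.3 Kinetic Light Spanner

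The filter is defined for any graph whose vertices are assigned to $0$-cells in the admissible range, whether or not that graph is a spanner. An *elementary update* inserts or deletes an edge or an isolated point.

**Lemma 9.** *For graphs with $O(n)$ vertices and edges, the filter can be maintained in $O(n\log^{d+1}n)$ space and $O(\log^{3d+1}n)$ worst-case time per elementary update.*

*Proof.* Store the cells, buckets, and links in balanced search trees. Keep a count of the points in each cell, and of the level-$0$ edges between each two $0$-cells. A ball of radius $O(2^i)$ meets $O(2^{hd})=O(\log^dn)$ $i$-cells and $O(1)$ $i$-blocks. With Observation 1, this gives the space bound.

Let $p$ be the updated point or an endpoint of the updated edge. Let $Q_i$ be the ball of radius $8\cdot2^i$ about $p^0$. We claim that every changed link of $\Gamma_i$, and every level-$i$ edge that enters or leaves $H$, has both its $i$-cells in $Q_i$. For $i=0$ this follows directly from rules (a) and (b).

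Let $i\ge1$. Only the vertex $p^i$ can appear or disappear. Only the bucket of the updated edge can change, and if it has level $i$, the cells of its edges lie in $Q_i$.

All other changes come from the values $D_{i-1}(x,y)$. Rules (3) and (c) are unaffected if values above $2^{i+1}$ are replaced by infinity. Suppose such a truncated value changes. Then, before or after the update, a path from $x$ to $y$ of weight at most $2^{i+1}$ uses a changed link of $\Gamma_{i-1}$. By induction and Observation 1, both $x$ and $y$ lie within $6\cdot2^i$ of $p^0$. Their $i$-cells lie in $Q_i$, which proves the claim.

We process the levels in increasing order, updating level $0$ directly. At level $i\ge1$, we run the Floyd–Warshall algorithm on the $O(\log^dn)$ vertices of $\Gamma_{i-1}$ within $11\cdot2^i$ of $p^0$. By Observation 1, this gives the correct truncated values for all pairs within $9\cdot2^i$ of $p^0$. From them we recompute every decision and link inside $Q_i$. Each of the $O(\log n)$ levels takes $O(\log^{3d}n)$ time. □

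*Events.* At a swap event, we pass the changes of $G$ to the filter one at a time. At a crossing event, we delete the $O(1)$ edges of $G$ at the point, move the point to its new cell, and reinsert the edges.

*Changes of Trajectory.* Suppose a point switches continuously to a new polynomial trajectory. We recompute its $O(1)$ certificates and update the two sums of Section 4.2. The frame is a stored pair of functions and is left unchanged, so no other certificate is affected. The frame may eventually cease to be admissible, and we replace it gradually as follows.

Call each event or trajectory change a *step*. After a trajectory change, unless a replacement is already under way, start an empty second copy of the filter with the frame given by the current trajectories. At each step, add one more point to this copy, along with its cell certificates and its edges of $G$ to points already added. Both copies are updated at events, and each has its own queue.

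After $n$ steps the new copy is complete and becomes the output. The old copy is abandoned, and its memory is reclaimed at a rate of $O(\log^{d+1}n)$ words per step. If a trajectory changed during the replacement, another replacement starts at once.

While a replacement is under way, each copy has $2d$ additional certificates. They place each facet of the bounding box of all of $P$ between two consecutive hyperplanes of that copy's finest grid. The facets are read from the ends of the coordinate lists.

**Lemma 10.** *Every frame is admissible for as long as it is in use.*

*Proof.* Lemma 8 applies until the first trajectory change after the frame is created. The frame is abandoned at most $2n$ steps later. During these steps a facet cannot leave its slab without causing an event, so it moves by at most $(2n+1)\gamma\le n/2$ in frame coordinates. The longest side thus remains at least $n$, and all coordinates remain in $[-N,N]$. □

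For efficiency we need a lower bound. A quadratic bound for spanners appears in [13]. The following simple version also covers trees.

**Lemma 11.** *There are linear motions for which every 2-spanner with $O(n)$ edges, and every $3/2$-EMST, undergoes $\Omega(n^2)$ edge changes.*

*Proof.* Let $n=2m$ with $m\ge3$. In a plane, place points at $(i,0)$ and $(j+t,1/m)$ for $1\le i,j\le m$. At an integer time $0\le t\le m/4$, the $m-t$ pairs with $i=j+t$ are at distance $1/m$. Call them *close*. All other pairs are at distance at least 1.

A 2-spanner contains every close pair. The EMST weighs at most $m+t\le5m/4$, so a $3/2$-EMST weighs at most $15m/8$. At least $m/8-1$ of its $2m-1$ edges are therefore close pairs.

Different times have disjoint sets of close pairs. In either graph, then, $\Omega(n^2)$ distinct edges appear, of which only $O(n)$ are present initially. □

We can now state the main theorem.

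**Theorem 5.** *There is a deterministic KDS for a $(1+\varepsilon)$-spanner of degree $O(1)$ and lightness $O(1)$ on $n$ moving points in $\mathbb R^d$. It uses $O(n\log^{d+1}n)$ space, $O(n\log^{3d+1}n)$ preprocessing time, and $O(1)$ certificates per point. It processes $O(n^2)$ events in any period without trajectory changes. Each event or trajectory change takes $O(\log^{5d+2}n)$ worst-case time. The KDS is responsive, compact, local, and efficient.*

*Proof.* Correctness follows from Theorem 4 and Lemmas 8 and 10. The space bound follows from Theorem 3 and Lemma 9. In preprocessing, we build $G$ directly from its definition, locate the points in the grid by binary search, and perform $O(n)$ elementary updates.

Each step causes $O(\log^{2d+1}n)$ elementary updates by Theorem 3. Lemma 9 then gives the time bound.

In a period without trajectory changes, all replacements finish within $2n$ steps. The remaining frame is the one given by the current trajectories. Theorem 3 and Lemma 8 then bound the number of events by $O(n^2)$. Efficiency follows from Lemma 11. □

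### 4.4 Kinetic Approximate EMST

For the tree we use the same supergraph and the same grid. In place of the filter, we maintain a minimum spanning tree $T$ of $G$ under the rounded lengths $\|e\|$. These lengths are constant between events, so no further certificates are needed.

**Theorem 6.** *There is a deterministic KDS for a $(1+\varepsilon)$-EMST of $n$ moving points in $\mathbb R^d$ that processes $O(n^2)$ events for fixed trajectories, each in $O(\log^{3d+3}n)$ amortized time. It is compact, local, and responsive in an amortized sense. For $\varepsilon\le1/2$ it is efficient.*

*Proof.* By Lemma 3, $G$ has a spanning tree $T^*$ with $w(T^*)\le(1+\delta)w(\mathrm{EMST})$. In frame coordinates, rounding changes each edge length by at most $\delta$, and $w(\mathrm{EMST})\ge n$. Hence
$$w(T)\le w(T^*)+2\delta n\le(1+3\delta)\,w(\mathrm{EMST}).$$

The certificates and events are those of Theorem 5. A swap event changes $O(\log^{2d+1}n)$ edges of $G$, and a crossing event changes $O(1)$ rounded lengths. By Theorems 2 and 3, the amortized time per event is $O(\log^{2d+5}n+\log^{3d+1}n)$, which is within the stated bound for $d\ge2$. Efficiency follows from Lemma 11. □

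## 5 Discussion and Open Problems

We have maintained a light bounded-degree spanner and an approximate EMST with quadratically many events. Sorted projections guarantee the stretch at every scale. Only the top $O(\log n)$ scales matter for the weight, and one moving grid captures all of them.

Several questions remain. We have not optimized the power of $\log n$ in Theorem 5, and our space bound is not linear. In the plane, the Delaunay-based certificates of [2, 19] use linear space, and it would be useful to combine them with our filter. The time bound of Theorem 6 is only amortized.

Finally, one trajectory change leads to a new frame, for which we can only guarantee $O(n^2)$ further events. We do not know whether a light spanner can be maintained with $O(n^2+kn)$ events in total under $k$ trajectory changes.
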